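\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{application}[theorem]{Application}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the geodesic flow on CAT(0) polyhedra\\ of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every geodesic is nonwandering on a geodesically complete, locally CAT(0) polyhedron of piecewise constant curvature, pure dimension $n\geq 2$ and finite volume. The geodesic flow is topologically transitive unless the universal cover is a product or a Euclidean building, and it is topologically mixing as soon as one geodesic has rank one. Neither compactness nor finiteness of the Bowen--Margulis measure is assumed.
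\end{abstract}

\section{Introduction}

On a complete manifold of non-positive curvature and finite volume every geodesic is nonwandering, by Poincar\'e recurrence for the Liouville measure. This property, known as the duality condition, is the starting point of Eberlein's work on topological transitivity and mixing \cite{Ebe}. It also underlies the rank rigidity theorem of Ballmann and Burns--Spatzier, extended by Eberlein and Heber: the geodesic flow is transitive unless the universal cover is a product or a symmetric space of higher rank (see \cite[Ch.~IV]{Bal}).

In a singular space the first step fails, because the Liouville measure does not see the geodesics which branch in codimension two or more. Results on mixing therefore assume the recurrence they need. Ricks \cite{Ric} assumes a closed geodesic of rank one, full limit set and a finite Bowen--Margulis measure. Charitos, Papadoperakis and Tsapogas \cite{CPT} removed the finiteness assumption for Gromov hyperbolic spaces with connected boundary and full limit set, under three further conditions on geodesics. They verified these conditions for certain surfaces of finite area, and proposed the multipolyhedra of piecewise constant curvature as the next class to study.

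For compact quotients, Ballmann and Brin proved rank rigidity in dimension two \cite{BB1} and for Euclidean polyhedra of dimension three \cite{BB2}. Caprace and Sageev \cite{CS} treated cube complexes. Very recently Cavallucci, Lytchak and Stadler \cite{CLS1,CLS2} settled the conjectures of Ballmann and Buyalo \cite{BBu}, including the closing lemma, for all proper cocompact actions of discrete groups. Their argument relies on cocompactness.

In this work we prove the duality condition for multipolyhedra of \emph{finite volume}, in every dimension and with no restriction on the shapes of the simplices. We deduce the closing lemma and topological mixing in rank one, and we show that products and buildings are the only obstructions to transitivity. For compact quotients these conclusions essentially follow from \cite{CLS1} and \cite{Ric}; the new case is the non-compact one.

The difficulty is visible in dimension two. Imagine a complex of equilateral triangles with oriented edges, in which every link is the incidence graph of a finite linear space, the outgoing edges being the points and the incoming edges the lines. If some link is not a projective plane, a geodesic running along the oriented edges can leave their direction and never regain it. A finite complex of this kind is excluded by counting edges, since such a link has more lines than points. In finite volume the singular set may have infinite measure and no count is available. We show instead that any failure of duality produces a \emph{finite} parallel set of directions. The flow in these directions preserves a finite measure, and its recurrence gives a contradiction.

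Several tools are borrowed. The monotonicity of angles to an invariant set comes from the smooth theory \cite[Ch.~IV]{Bal}, and the Liouville measure of a polyhedron from \cite{BB1}. Arguments like that of Lemma~\ref{parallel}, and reflection groups attached to invariant sets, appear in \cite{CLS2} and in the work of Stadler cited there. Mixing is deduced from a closed geodesic with dense horosphere, as in \cite{Ebe,CPT}, by a cross-ratio argument in the spirit of \cite{Ric}.

We do not treat non-polyhedral spaces or polyhedra of mixed dimension. In dimension at least three we also leave open whether a transitive flow always has a geodesic of rank one.

\section{Definitions and Preliminaries}

We refer to \cite{Bal,BH} for CAT(0) spaces and polyhedral complexes.

\begin{definition}
A multipolyhedron is a locally finite simplicial complex in which every simplex is identified, compatibly with its faces, with a compact geodesic simplex in a model space of constant curvature $\kappa\leq0$. The number $\kappa$ may depend on the simplex. The complex carries the induced length metric. If it has dimension $n$, its $n$-simplices are called chambers and its $(n-1)$-simplices walls.
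\end{definition}

\noindent\textbf{Standing Assumptions}: $X$ is a multipolyhedron of dimension $n\geq2$, and $\Gamma$ acts on $X$ properly discontinuously by simplicial isometries, so that:
\begin{description}
\item[(G)] $X$ is complete, CAT(0) and geodesically complete.
\item[(P)] Every simplex is a face of a chamber.
\item[(V)] $\sum\operatorname{vol}(\sigma)/|\Gamma_\sigma|<\infty$, the sum being over the $\Gamma$-orbits of chambers.
\end{description}

The space $X$ is proper and its simplices are convex. Hence every geodesic segment consists of finitely many straight pieces, each in one simplex. We write $b_\xi$ for a Busemann function of $\xi\in\partial X$.

Let $GX$ be the space of geodesic lines $c:\R\to X$ with the compact-open topology. The geodesic flow is $(t\cdot c)(s)=c(s+t)$, and all dynamical notions refer to the induced flow on $GX/\Gamma$. A line is \emph{closed} if an element of $\Gamma$ translates it non-trivially. It has \emph{rank one} if it bounds no flat half-plane.

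\begin{definition}
The flow is topologically transitive (resp.\ mixing) if, for all non-empty open $\mathcal O,\mathcal U\subset GX/\Gamma$, the set $t\cdot\mathcal O$ meets $\mathcal U$ for some arbitrarily large $t$ (resp.\ whenever $|t|$ is large).

Points $\eta,\xi\in\partial X$ are dual if $\gamma_jx\to\xi$ and $\gamma_j^{-1}x\to\eta$ for some sequence $\gamma_j\in\Gamma$. The duality condition holds if the two ends of every line are dual.
\end{definition}

The set of dual pairs is closed and invariant under $\Gamma\times\Gamma$. Our main results are the following.

\begin{theorem}\label{duality}
Under the Standing Assumptions, $\Gamma$ satisfies the duality condition. Equivalently, every geodesic is nonwandering.
\end{theorem}

\begin{theorem}\label{main}
Suppose, in addition, that $X$ is neither a Euclidean building nor a non-trivial metric product. Then $\Gamma$ acts minimally on $\partial X$ and the geodesic flow is topologically transitive. If there is a closed geodesic, the flow is topologically mixing.
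\end{theorem}

\begin{corollary}\label{rankone}
If $X$ contains a line of rank one, then the geodesic flow is topologically mixing, the pairs of ends of closed lines of rank one are dense in $\partial X\times\partial X$, and $\Gamma$ contains a non-abelian free group.
\end{corollary}

We will use the following known results.

\begin{theorem}[{\cite[Ch.~III, \S\S1--3]{Bal}}]\label{ballmann}
(a) A line is nonwandering if and only if its ends are dual.

(b) If the duality condition holds and $\Gamma$ has a dense orbit in $\partial X$, the flow is topologically transitive.

(c) Suppose that the duality condition holds, $\partial X$ has more than two points and some line has rank one. Then $\Gamma$ acts minimally on $\partial X$ and contains a non-abelian free group, and the pairs of ends of closed lines of rank one are dense in $\partial X\times\partial X$.

(d) If $c$ has rank one, all pairs close to $(c(-\infty),c(+\infty))$ are joined by lines which meet a fixed ball.
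\end{theorem}

\begin{theorem}[\cite{Lyt}]\label{lytchak}
Suppose that a finite-dimensional geodesically complete CAT(1) space has a non-empty proper closed subset which contains, with each point, all points at distance $\geq\pi$ from it. Then the space is a spherical join or a spherical building. In particular, if its dimension is positive, its diameter is $\pi$.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{charney}
Consider a connected piecewise spherical CAT(1) (resp.\ piecewise Euclidean CAT(0)) complex of dimension at least two. Suppose that every cell of codimension one lies in at least two top cells, that links of positive dimension are connected, and that links of dimension one have diameter $\pi$. Then it is isometric to a spherical (resp.\ metric Euclidean) building.
\end{theorem}

Finally, let $G$ be a compact group of orthogonal maps. The normals of the reflections in $G$ span a sum of mutually orthogonal subspaces, on each of which these reflections generate an irreducible group. We call these subspaces the \emph{factors} of $G$; they are permuted by $G$. By \cite{EP}, a factor $U$ is either \emph{finite}, that is, it carries a finite Coxeter group, or \emph{infinite}, and then $O(U)\subset G$. Here $O(U)$ acts trivially on $U^\perp$.

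\subsection{Properties of links}

Let $x$ be an interior point of a simplex $\tau$ which is not a chamber. The tangent cone at $x$ is $T_\tau\times C(\Sigma)$, where $T_\tau$ is the tangent space of $\tau$ and $\Sigma=\Sigma_\tau$ is its link. The link is a finite CAT(1) spherical complex of pure dimension. It is geodesically complete if $\dim\Sigma\geq1$. We give it the length metric $d$, with $d=\infty$ between components.

For a chamber $\sigma\ni x$ let $T_\sigma$ be the tangent space of its model space at $x$, and write $T_\sigma=T_\tau\oplus N$. The chamber contributes to $\Sigma$ a simplex in the unit sphere of $N$. Directions at $x$ are written $(a,\lambda w)$, with $a\in T_\tau$, $w\in\Sigma$, $\lambda\geq0$ and $|a|^2+\lambda^2=1$.

Points $u,w\in\Sigma$ are \emph{opposite} if $d(u,w)\geq\pi$, and form a \emph{strict pair} if $d(u,w)>\pi$. A geodesic crossing $\tau$ at $x$ arrives with a velocity $(a,-\lambda u)$ and leaves with a velocity $(a,\lambda w)$, where $u,w$ are opposite. All opposite pairs occur.

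A \emph{meridian} is a geodesic of length $\pi$ in $\Sigma$. The cone over a meridian from $u$ to $w$ is a flat half-plane. Suppose all chambers are flat, and combine a line in the interior of this half-plane with a uniform motion in $T_\tau$. We obtain geodesic segments near $x$ which start with velocity $(a,-\lambda u)$, end with velocity $(a,\lambda w)$, and meet only the interiors of simplices properly containing $\tau$. We call them the \emph{companions} of the meridian.

If distinct chambers $\sigma,\sigma'$ share a wall, the \emph{unfolding} $T_\sigma\to T_{\sigma'}$ is the isometry which fixes the wall and sends the outer normal of $\sigma$ to the inner normal of $\sigma'$. If the wall lies in three chambers, a product of three unfoldings is the reflection in the wall.

\begin{lemma}\label{develop}
Let $y\in\Sigma$ point into $\sigma$ and let $v\in N$ be a unit vector. There is a product $g:T_\sigma\to T_{\sigma'}$ of unfoldings along walls containing $\tau$ such that $gv$ points into $\sigma'$ and its angle with $y$ in $X$ is at most the angle $\angle(y,v)$ in $N$. If $\dim\Sigma\geq1$, then $d(y,gv)\leq\angle(y,v)$.
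\end{lemma}

\begin{proof}
This is clear if $\dim\Sigma=0$. Otherwise let $y,v$ be in general position. Follow the great circle from $y$ towards $v$ for the length $\angle(y,v)$, passing into another simplex at each face of codimension one. The path meets no smaller face and ends at a point $gv$. It crosses a bounded number of simplices, so only finitely many $g$ occur. The general case follows by passing to a limit.
\end{proof}

\subsection{Recurrent geodesics}

A geodesic is \emph{generic} if it avoids the $(n-2)$-skeleton and crosses walls transversally. A line $c$ is \emph{recurrent} if $\gamma_j(t_j\cdot c)\to c$ for some $\gamma_j\in\Gamma$ and $t_j\to\infty$. The ends of a recurrent line are dual.

\begin{lemma}\label{liouville}
(a) Every generic segment is a limit of subsegments of generic recurrent lines.

(b) Suppose that all chambers are flat, and let finite sets $Z_\sigma\subset T_\sigma$ of unit vectors be given which are carried to each other by $\Gamma$ and by unfoldings. Call a geodesic a $Z$-geodesic if its velocities lie in these sets. Then, for almost every $z\in X$, all $Z$-geodesics through $z$ are generic. Every generic $Z$-segment is a limit of subsegments of recurrent $Z$-lines.
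\end{lemma}

\begin{proof}
We use the construction of \cite{BB1}. Give the unit vectors of each chamber the Liouville measure in (a), and the product of volume and counting measure on $Z_\sigma$ in (b). Follow a vector in both directions. At a wall lying in $q$ chambers, continue into each of the other $q-1$ with equal probability. The vectors for which some sequence of choices fails to be generic form a countable union of sets of positive codimension.

Unfoldings preserve the flux through a wall, and the transition matrix is doubly stochastic. We therefore obtain a measure on generic lines which is invariant under $\Gamma$ and under the flow. It gives positive mass to the set of lines close to any of the segments in question. By (V) it induces a finite measure on $GX/\Gamma$, and Poincar\'e's theorem applies.
\end{proof}

\begin{lemma}\label{parallel}
Let $c$ be recurrent and let $r$ be a ray asymptotic to $c$. There is a line $\ell$ at constant distance from $c$ with $d(\ell(t),r(t))\to0$ as $t\to\infty$.
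\end{lemma}

\begin{proof}
For rays $r,r'$ asymptotic to $c$ put $d_\infty(r,r')=\lim d(r(t),r'(t))$. Let $\Psi r$ be the limit of $\gamma_jr(t_j+\cdot)$ along a fixed ultrafilter. Then $\Psi c=c$, and $\Psi r,\Psi r'$ are lines at constant distance $d_\infty(r,r')$. Thus $\Psi$ restricts to an isometric self-embedding of the compact space of lines within distance $d_\infty(r,c)$ of $c$. Such a map is onto. Hence $\Psi\ell=\Psi r$ for some $\ell$, that is, $d_\infty(\ell,r)=0$.
\end{proof}

\section{The duality condition}

\subsection{Invariant sets and their directions}

Throughout, $M$ denotes a non-empty closed $\Gamma$-invariant subset of $\partial X$. An \emph{$M$-direction} is the initial direction of a ray ending in $M$. If all forward directions of a ray are $M$-directions, then its initial segments extend to rays ending in $M$, so the ray itself ends in $M$.

\begin{lemma}\label{trace}
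For each chamber $\sigma$ there is a closed set $M_\sigma\subset T_\sigma$ of unit vectors, invariant under parallel translation in $\sigma$, with the following property. Put $h(v)=\max_{m\in M_\sigma}\langle m,v\rangle$. Then, for $x\in\sigma$ and every direction $v$ at $x$ pointing into $\sigma$,
\[
\max_{\xi\in M}\cos\angle_x(v,\xi)=h(v),\qquad \max_{\xi\in M}\bigl(-\cos\angle_x(v,\xi)\bigr)=h(-v).
\]
Unfoldings carry $M_\sigma$ to $M_{\sigma'}$. If $\sigma$ is not flat, $M_\sigma$ is the whole sphere.
\end{lemma}

\begin{proof}
The function $F(p,q)=\max_{\xi\in M}(b_\xi(p)-b_\xi(q))$ is continuous, $\Gamma$-invariant and satisfies the triangle inequality. If $c$ leaves $x$ in the direction $v$, the two maxima in the statement are the limits of $F(x,c(t))/t$ and $F(c(t),x)/t$ as $t\downarrow0$.

Along any line, $F(c(t),c(t+\varepsilon))$ is non-increasing in $t$, because Busemann functions are convex. Along a recurrent line it is therefore a constant $\varphi(\varepsilon)$. Divide an interval into $j$ parts of length $\varepsilon$ and take $\xi$ maximal for the last part. Convexity gives $\varphi(j\varepsilon)\geq j\varphi(\varepsilon)$, and the triangle inequality gives the reverse. So $F(c(s),c(t))$ is a constant multiple of $t-s$ for $s\leq t$. By Lemma~\ref{liouville}(a), $F$ is linear in this sense along all generic segments and their limits.

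Let $\sigma$ be non-flat, and let $[p,q]$ lie in its interior. If $\xi$ is maximal for the second half of $[p,q]$, then $b_\xi$ is affine on $[p,q]$. Unless its slope is $\pm1$, the segment and the rays to $\xi$ bound a flat half-strip \cite[II.9.3]{BH}, which is impossible. So the first maximum takes only the values $\pm1$ on a connected sphere, and is equal to $1$. Thus $F=d$ on $\sigma$.

Let $\sigma$ be flat. For $p$ in its interior, let $m(p,\xi)$ be the direction from $p$ to $\xi$ and put $h(p,v)=\max_{\xi\in M}\langle m(p,\xi),v\rangle$. This function is continuous, and $F(p,q)=h(p,q-p)$. Fix $q=p+v\in\sigma$ and a vector $e$. Put $p_\varepsilon=p+\varepsilon e$, choose $\xi_\varepsilon$ maximal for $F(p_\varepsilon,q)$, and let $m_\varepsilon=m(p_\varepsilon,\xi_\varepsilon)$. Any sequence $\varepsilon\downarrow0$ has a subsequence along which $\xi_\varepsilon\to\xi$, where $\xi$ is maximal for $F(p,q)$, and $m_\varepsilon\to m=m(p,\xi)$. By convexity,
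\[
h(p,v)-\varepsilon\langle m,e\rangle\leq F(p_\varepsilon,q)\leq\langle m_\varepsilon,v-\varepsilon e\rangle\leq h(p_\varepsilon,v)-\varepsilon\langle m_\varepsilon,e\rangle .
\]
So the lower Dini derivative of $h(\cdot,v)$ is non-negative in every direction, and $h(\cdot,v)$ is constant. Put $M_\sigma=\{m(p,\xi):\xi\in M\}$, which is the set of unit vectors with $h=1$. By continuity $F(p,q)=h(q-p)$ on all of $\sigma$, and the formulas follow.

The claim on unfoldings follows from the linearity of $F$ along segments crossing a wall.
\end{proof}

Fix $\tau$ and $(a,\lambda)$ with $\lambda>0$. Let $A$ be the set of $w\in\Sigma$ such that $(a,\lambda w)$ is an $M$-direction, and let $A^-$ be the set of points opposite to some point of $A$. Both sets are closed. For $u,w$ pointing into $\sigma$, Lemma~\ref{trace} gives
\begin{equation}\label{slice}
w\in A\iff(a,\lambda w)\in M_\sigma,\qquad u\in A^-\iff(a,-\lambda u)\in M_\sigma .
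\end{equation}
By the same lemma and the triangle inequality for angles,
\begin{equation}\label{mono}
h(a,\lambda w)\leq h(a,-\lambda u)\qquad\text{whenever $u,w$ are opposite.}
\end{equation}

An isometry $T_\sigma\to T_{\sigma'}$ is \emph{admissible} if it carries $M_\sigma$ to $M_{\sigma'}$ for every $M$. It is \emph{$\tau$-admissible} if it also fixes $T_\tau$ pointwise. The $\tau$-admissible automorphisms of $T_\sigma$ form a compact group $G_\tau\subset O(N)$. By (\ref{slice}) and Lemma~\ref{develop}, $G_\tau=O(N)$ if $\dim\Sigma\geq1$ and every $A$ is either empty or all of $\Sigma$.

\begin{lemma}\label{transport}
Any two chambers containing $\tau$ are related by a $\tau$-admissible isometry. If $\Sigma$ is disconnected and $\dim\Sigma\geq1$, then $G_\tau=O(N)$.
\end{lemma}

\begin{proof}
We use downward induction on $\dim\tau$. For a wall take the unfolding. If $\Sigma$ is connected, join the chambers by a chain in which neighbours share a simplex properly containing $\tau$.

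Let $\Sigma$ be disconnected and suppose that $A$ meets a component $C$. Every other component $C'$ lies in $A^-$. If $w\in C'$, Lemma~\ref{develop} provides a point $u=g(-w)\in C'$, so $w\in A$ by (\ref{slice}). Thus $C'\subset A$, and then $C\subset A$ by symmetry. Hence every $A$ is empty or all of $\Sigma$, and all isometries fixing $T_\tau$ are admissible.
\end{proof}

If some chamber is not flat, it follows that every direction is an $M$-direction, so that $\Gamma$ acts minimally on $\partial X$. \emph{Until the last step of the proof of Theorem~\ref{duality} we assume that all chambers are flat.}

Let $V=T_{\sigma_0}$ for a fixed chamber $\sigma_0$, and let $G$ be the compact group of its admissible automorphisms. Every $T_\sigma$ is identified with $V$ up to $G$. Likewise all normal spaces $N$ at $\tau$ are identified up to $G_\tau$. The \emph{type} of a point of $\Sigma$ is its $G_\tau$-orbit in $N$. It does not depend on the chamber, by Lemma~\ref{transport} applied to the simplices containing $\tau$.

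\begin{definition}
A simplex $\tau$ is good if, for all $M$ and $(a,\lambda)$, every point opposite to a point of $A^-$ lies in $A$. Chambers are good by convention. A simplex is critical if it is not good, but all simplices properly containing it are good.
\end{definition}

Thus $\tau$ is good when every geodesic which arrives at $\tau$ with its velocity in $M_\sigma$ leaves in an $M$-direction.

\begin{lemma}\label{good}
(a) Walls are good. If every $G_\tau$-orbit is invariant under $v\mapsto-v$, then $\tau$ is good.

(b) If $\tau$ is good, $\dim\Sigma\geq1$ and $\Sigma$ has a strict pair, then $G_\tau=O(N)$.

(c) Suppose that all simplices properly containing $\tau$ are good. If a meridian joins $u$ to $w$, then $w$ has the type of $-u$. If $\tau$ is also good, this holds for all opposite pairs.

(d) If $\dim\Sigma=1$ and $\Sigma$ has a strict pair, then $G_\tau$ contains a reflection.
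\end{lemma}

\begin{proof}
(a) For walls use the unfoldings. In the second case $A^-=A$ by (\ref{slice}).

(b) We may assume that $\Sigma$ is connected. The closed sets $A\cup A^-$ and $A\cap A^-$ contain all points opposite to their points. If $A\neq\emptyset$, then $A\cup A^-=\Sigma$ by Theorem~\ref{lytchak}. So $A\cap A^-\neq\emptyset$, and $A\cap A^-=\Sigma$ by the same theorem.

(c) We use downward induction, the case of walls being clear. Along a companion of the meridian, successive velocities differ by $\tau$-admissible isometries. This proves the first claim. The second follows from the first if there is no strict pair, and from (b) otherwise.

(d) We may assume that $\Sigma$ is connected. A branch point of $\Sigma$ yields a reflection. Otherwise $\Sigma$ is a circle of length $2\pi+\varepsilon$ with $\varepsilon>0$. If $w\in A$, an arc of length $\varepsilon$ lies in $A^-$. By (c), the meridians from this arc end in $A$, and their ends cover a neighbourhood of $w$. So $A$ is open and closed, and $G_\tau=O(N)$.
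\end{proof}

\begin{lemma}\label{cut}
Let $\Sigma$ be connected with $\dim\Sigma\geq2$. Suppose that $w$ belongs to a strict pair and that the meridians from $w$ have finitely many ends. Then $O(N\cap u^\perp)\subset G_\tau$ for one of these ends $u$.
\end{lemma}

\begin{proof}
Let $u$ be the point at distance $\pi$ from $w$ on a shortest path of length greater than $\pi$. A small punctured neighbourhood of $u$ is the disjoint union of the non-empty open sets on which $d(w,\cdot)<\pi$ and $d(w,\cdot)>\pi$. So $u$ is a vertex of $\Sigma$ whose link is disconnected and has positive dimension. Apply Lemma~\ref{transport} to the corresponding simplex of $X$.
\end{proof}

\begin{lemma}\label{pole}
Let $\Sigma$ be connected with $\dim\Sigma\geq1$, and let $G_\tau$ fix a unit vector $p\in N$. Let $\theta$ be the angle with $p$, regarded as a function on $\Sigma$. Suppose that $\theta(w)=0$ and that all meridians from $w$ end in $\{\theta=\pi\}$.

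(a) If $d(w,y)\leq\pi$, then $d(w,y)=\theta(y)$.

(b) If $w$ belongs to a strict pair, then $G_\tau=O(N\cap p^\perp)$, and $h(a,\lambda v)$ is a non-decreasing function of $\theta(v)$ for all $M$ and $(a,\lambda)$.
\end{lemma}

\begin{proof}
(a) The point $y$ lies on a meridian from $w$, and $\theta$ is $1$-Lipschitz.

(b) The set $\{\theta=\pi\}$ is finite, so the first claim follows from Lemma~\ref{cut} or Lemma~\ref{good}(d). Hence $h(a,\lambda v)=H(\theta(v))$ for some function $H$.

The frontier of $\Omega=\{d(w,\cdot)>\pi\}$ lies in $\{\theta=\pi\}$. By Lemma~\ref{develop}, a point $y\in\Omega$ with $\theta(y)<\pi$ is joined to $\{\theta=0\}$ by a path of length $\theta(y)$. Since $\theta$ decreases along this path, the path stays in $\Omega$. Taking $y$ near the frontier, we see that $\theta$ takes all values in $[0,\pi)$ on $\Omega$.

Given $0<\alpha<\beta<\pi$, choose $y_1$ with $d(w,y_1)=\alpha$ and $y_2\in\Omega$ with $\theta(y_2)=\pi-\beta$. Every path between them meets $\{\theta=\pi\}$, so $d(y_1,y_2)\geq(\pi-\alpha)+\beta>\pi$. Now (\ref{mono}) gives $H(\alpha)\leq H(\beta)$.
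\end{proof}

\subsection{Critical simplices}

\begin{proposition}\label{critical}
Let $\tau$ be critical. There is a $G_\tau$-orbit of unit vectors in $N$, which we call white, such that one of the following holds.
\begin{description}
\item[(I)] There is a single white vector $p$, and $G_\tau=O(N\cap p^\perp)$.
\item[(II)] $\dim N=2$, the group $G_\tau$ is dihedral of order $2m$ with $m\geq3$ odd, and the white vectors lie on its mirrors. If $u$ is opposite to a white point of $\Sigma$, then $-u$ is white.
\end{description}
In both cases:

(i) for all $M$ and $(a,\lambda)$, $h(a,\lambda v)$ is a non-increasing function of the angle from $v$ to the nearest white vector;

(ii) there is a shortest path $\gamma$ in $\Sigma$ of length greater than $\pi$ such that $-\gamma(0)$ and $\gamma(\pi)$ are white, and the meridians from $\gamma(0)$ to $\gamma(\pi)$ cover a non-empty open set.
\end{proposition}

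\begin{proof}
By Lemmas~\ref{transport} and~\ref{good}, $\Sigma$ is connected, has positive dimension and has a strict pair, and some $G_\tau$-orbit is not invariant under $v\mapsto-v$.

\emph{Step 1: if $\dim N\geq3$, then $G_\tau=O(N\cap p^\perp)$ for some $p$.}
First, some orbit has codimension at most one in the unit sphere of $N$. Suppose not. The points $u$ which belong to a strict pair form an open set, so we can choose such a $u$ for which no vertex of $\Sigma$ has the type of $-u$. Remove from $\Sigma$ all points of this type. What remains of each top simplex is connected and contains its vertices, so the remaining set is connected and dense. But by Lemma~\ref{good}(c) we have removed the sphere of radius $\pi$ about $u$, which separates $\Sigma$. This is a contradiction.

Since $\Sigma$ has a strict pair, it is not a building. By Theorem~\ref{charney}, some simplex properly containing $\tau$ has a link of positive dimension with a strict pair. By Lemma~\ref{good}(b), $G_\tau$ has an infinite factor $U$. Write $N=U\oplus U'$. The identity component of $G_\tau$ preserves both summands. If $\dim U'\geq2$, the existence of an orbit of codimension at most one forces it to be transitive on the unit sphere of $U'$. Then all orbits are products of spheres, hence symmetric. They are also symmetric if $U'=0$, or if $\dim U'=1$ and $G_\tau$ reverses $U'$. The only remaining possibility is $G_\tau=O(U)$ with $\dim U'=1$.

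\emph{Step 2: the case $G_\tau=O(N\cap p^\perp)$, with $\dim N\geq2$.}
Let $\theta$ be the angle with $p$. By Lemma~\ref{good}(c), Lemma~\ref{pole} applies to both $p$ and $-p$. Suppose that no point of type $\pm p$ belongs to a strict pair. Joining $y$ to $y'$ through such points gives
\[
d(y,y')\leq\min\{\theta(y)+\theta(y'),\,2\pi-\theta(y)-\theta(y')\}\leq\pi
\]
for all $y,y'$, a contradiction. So we may choose the sign of $p$ so that a point $u$ of type $-p$ belongs to a strict pair. Lemma~\ref{pole}(b), applied to $-p$, gives (i).

Let $\gamma$ be a shortest path from $u$ of length greater than $\pi$. Then $w=\gamma(\pi)$ has type $p$. For $y$ near $\gamma(\pi/2)$, Lemma~\ref{pole}(a) gives $d(u,y)+d(y,w)=\pi$. This proves (ii).

\emph{Step 3: the remaining case.}
Here $\dim N=2$, and $G_\tau$ contains a reflection by Lemma~\ref{good}(d) but does not contain $-1$. So it is dihedral of order $2m$ with $m$ odd, and $m=1$ was treated in Step 2. The mirror directions form two orbits, or colours, which are exchanged by $-1$. Branch points of $\Sigma$ lie on mirrors. Thus the mirror points make $\Sigma$ a bipartite graph with edges of length $\pi/m$.

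If all vertices were at most $m$ edges apart, vertices of equal colour would be at most $m-1$ edges apart, and $\Sigma$ would have diameter at most $\pi$. So there is a shortest path $\gamma$ of $m+1$ edges. Its ends have the same colour, which we call black; the other colour is white. This gives (ii). For $0\leq\alpha\leq\beta\leq\pi/m$ the points $\gamma(\alpha)$ and $\gamma(\pi+\beta)$ are opposite. The vectors $-\gamma(\alpha)$ and $\gamma(\pi+\beta)$ make angles $\alpha$ and $\beta$ with white, so (\ref{mono}) gives (i).

Two white vertices $m+1$ edges apart would give the reverse monotonicity, and hence $G_\tau=O(N)$. So white vertices are at most $m-1$ edges apart. It follows that only black vertices can be opposite to a white one.
\end{proof}

\subsection{Finite sets of directions}

Let $Z\subset V$ be a non-empty finite $G$-invariant set of unit vectors. It determines sets $Z_\sigma$ as in Lemma~\ref{liouville}(b), and hence $Z$-directions at every point of $X$. We say that $Z$ is \emph{stable at $\tau$} if every geodesic which leaves an interior point of $\tau$ in a $Z$-direction arrives there with its velocity in $Z$. It is \emph{stable} if it is stable at all simplices. It is always stable at walls.

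\begin{lemma}\label{rays}
If $Z$ is stable, every ray asymptotic to a $Z$-ray is a $Z$-ray.
\end{lemma}

\begin{proof}
Let $\delta(v)$ be the angle in $V$ from $v$ to $Z$. Both $\delta(v)$ and $\delta(-v)$ are $1$-Lipschitz functions on the space of directions at any point $x$. Let $v_-,v_+$ be directions at $x$ at angle $\pi$. By Lemma~\ref{develop}, applied to the normal components, there is a $Z$-direction $m$ within angle $\delta(v_+)$ of $v_+$. Since $\angle(m,v_-)\geq\pi-\delta(v_+)$, extending the geodesic from $m$ to $v_-$ gives a direction $v$ at angle $\pi$ from $m$ and within $\delta(v_+)$ of $v_-$. By stability $\delta(-v)=0$, so $\delta(-v_-)\leq\delta(v_+)$. Thus $\delta$ of the velocity is non-decreasing along every geodesic.

Let $c$ be a $Z$-ray and $y\in X$. The angle at $c(t)$ between $y$ and $c(0)$ tends to $0$ as $t\to\infty$. So $\delta$ tends to $0$ for the final velocity of $[y,c(t)]$, and hence for its initial velocity. Therefore the ray from $y$ to $c(+\infty)$ starts in a $Z$-direction. This holds for every $y$.
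\end{proof}

\begin{proposition}\label{nogap}
If $\tau$ is critical, no stable set $Z$ contains a vector $(a,\lambda v)$ with $\lambda>0$ and $v$ white.
\end{proposition}

\begin{proof}
Suppose ot\-her\-wise. Take $\gamma$ from Proposition~\ref{critical}(ii) and put $u=\gamma(0)$, $w=\gamma(\pi)$. Fix an interior point $x$ of $\tau$ and $r>0$ such that $B(x,3r)$ is isometric to a ball in the tangent cone. Let $\ell_0:[-r,r]\to X$ be the segment which arrives at $\ell_0(0)=x$ with velocity $(a,-\lambda u)$ and leaves with velocity $m=(a,\lambda w)$.

The companions of the meridians from $u$ to $w$ are $Z$-segments by stability. Those lying in any given neighbourhood of $\ell_0$ cover an open set. By Lemma~\ref{liouville}(b), $\ell_0$ is a limit of subsegments of recurrent $Z$-lines.

The segment $\ell_0([r/8,r])$ lies in the interior of one simplex $\rho$, and near it $X$ is the product of $\rho$ and a cone. Since $Z$ is finite, a $Z$-segment which is close enough to $\ell_0$ during $[r/4,r]$ has the constant velocity $m\in T_\rho$ for as long as it stays in this product.

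Let $\varepsilon>0$ be small, and put
\[
y=\tfrac r4\,\bigl(a,\lambda\gamma(\pi+\varepsilon)\bigr),\qquad e=r\lambda\varepsilon/4 .
\]
Then $d(y,\ell_0(r/4))\leq e$. Choose a recurrent $Z$-line $c$ within distance $e$ of $\ell_0$ on $[-r,r]$. Let $r_y:[r/4,\infty)\to X$ be the ray from $y$ to $c(+\infty)$. By Lemma~\ref{parallel} there is a line $\ell$, at constant distance at most $2e$ from $c$, with $d(\ell(t),r_y(t))\to0$. By Lemma~\ref{rays}, both $\ell$ and $r_y$ are $Z$-geodesics. They stay within $3e$ of $\ell_0$ during $[r/4,r]$, so both have velocity $m$ there. Their distance is thus a convex function which is constant on an interval and tends to $0$, so it vanishes. Hence $\ell$ passes through $y$ with velocity $m$.

On the other hand $d(\ell(-r),\ell_0(-r))\leq3e$. So the $\Sigma$-coordinate $u_1$ of $\ell(-r)$ satisfies $d(u_1,u)\leq\arcsin(3\varepsilon/4)<\varepsilon$, and therefore $d(u_1,\gamma(\pi+\varepsilon))>\pi$. The $C(\Sigma)$-component of $\ell$ must then pass through the apex and reach $y$ radially, in the direction $\gamma(\pi+\varepsilon)$. This velocity is not $m$, a contradiction.
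\end{proof}

To produce stable sets we use, up to a positive factor, the Steiner point of the convex hull of $M_{\sigma_0}$:
\[
s_M=\int_{|v|=1}h(v)\,v\,dv\in V .
\]
It is fixed by $G$. Suppose that $p\in N$ is a unit vector, and that $h(a,\lambda v)$ is a non-increasing function of $\angle(v,p)$ for all $(a,\lambda)$. Pairing each vector with its mirror image in $p^\perp$, we find
\begin{equation}\label{steiner}
\langle s_M,p\rangle\geq0,\quad\text{with equality only if all these functions are constant.}
\end{equation}

\begin{lemma}\label{singleton}
If $s_M\neq0$, the set $Z=\{s_M/|s_M|\}$ is stable.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of maximal dimension at which stability fails. Then $\dim\Sigma\geq1$, and $s_M/|s_M|=(a,\lambda p)$ with $\lambda>0$. The group $G_\tau$ fixes $p$, so $\Sigma$ is connected by Lemma~\ref{transport}. The failure means that a point $w$ of type $p$ is opposite to a point which is not of type $-p$.

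Stability at larger simplices, applied to companions, shows that all meridians from $w$ end at points of type $-p$. So $w$ belongs to a strict pair. By Lemma~\ref{pole}(b) and (\ref{steiner}), applied to $-p$, we get $\langle s_M,p\rangle\leq0$. This contradicts $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
We first show that all simplices are good. A simplex which is not good is contained in a critical one, so it suffices to exclude critical simplices.

\emph{Step 1: case (I) does not occur.}
Since $G_\tau\neq O(N)$, the functions in Proposition~\ref{critical}(i) are not all constant. By (\ref{steiner}), $\langle s_M,p\rangle>0$ for some $M$. As $s_M$ is fixed by $G_\tau$, its $N$-component is a positive multiple of $p$. Lemma~\ref{singleton} now contradicts Proposition~\ref{nogap}.

\emph{Step 2: a finite set for case (II).}
Suppose that critical simplices exist. Their normal planes, transported to $V$ by admissible isometries and equipped with their white vectors, will be called \emph{marked planes}. They are permuted by $G$. A plane cannot be marked with both colours, since Proposition~\ref{critical}(i) would then give $G_\tau=O(N)$. In particular, no element of $G$ acts as $-1$ on a marked plane.

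A marked plane $N$ is spanned by non-orthogonal normals of reflections, so it lies in a factor $V_1$ of $G$. This factor is finite, because $G_\tau\neq O(N)$. Its Coxeter group does not contain $-1$, so it has type $A_l$, $D_l$ with $l\geq5$ odd, $E_6$, or $I_2(m)$ with $m$ odd. In types $D_l$ and $E_6$ every subsystem $A_2$ lies in a subsystem $D_4$, whose Weyl group contains $-1$. So these two types are excluded as well.

In type $I_2(m)$ we have $V_1=N$, and we let $z$ be a white vector. In type $A_l$ the Weyl group permutes transitively the planes of the subsystems $A_2$. It preserves two opposite regular simplices centred at $0$. On each such plane the vertices of one simplex project to $0$ or to directions of one colour, and those of the other simplex to $0$ or to the other colour. Choose the simplex which projects to white on $N$, and let $z$ be the unit vector towards one of its vertices with non-zero projection on $N$.

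In both types, the projection of $z$ on any marked plane is zero or has a white direction. Indeed, marked planes in $V_1$ are all Weyl translates of $N$, and those in other factors are orthogonal to $z$. The same is therefore true for every element of $Z=Gz$. This set is finite, because $G$ permutes the finitely many unit roots which span its finite factors.

\emph{Step 3: $Z$ is stable.}
Let $\tau$ be a simplex of maximal dimension at which stability fails. If $\tau$ and all simplices containing it were good, Lemma~\ref{good}(c) would give stability at $\tau$. So $\tau$ is contained in a critical simplex $\rho$.

If $\rho=\tau$, a $Z$-direction transverse to $\tau$ has a white normal direction, and stability follows from the last assertion in (II). So $\rho\neq\tau$ and $\dim\Sigma\geq2$. Let the failure occur at the $Z$-direction $(a,\lambda w)$. Since $Z$ is finite, $G_\tau\neq O(N)$, so $\Sigma$ is connected. By stability at larger simplices, the ends $u$ of meridians from $w$ satisfy $(a,-\lambda u)\in Z$. So there are finitely many of them, and $w$ belongs to a strict pair. By Lemma~\ref{cut}, a hyperplane $U\subset N$, of dimension at least two, lies in an infinite factor of $G$. The normal plane of $\rho$ is contained in $N$, so it meets $U$ non-trivially. This is impossible, as it lies in a finite factor.

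Thus $Z$ is stable, and $z$ contradicts Proposition~\ref{nogap}. Hence all simplices are good.

\emph{Step 4: conclusion.}
We now allow non-flat chambers again. We have shown that a line ends in $M$ as soon as one of its forward directions is an $M$-direction. If some chamber is not flat, this is true because $M=\partial X$.

Let $c$ be any line. A short piece of $c$ lies in a chamber. By Lemma~\ref{liouville}(a) it is contained in a limit $c_0$ of recurrent lines, and the ends of $c_0$ are dual. Taking for $M$ the orbit closures of these ends, we find that $c(\pm\infty)\in\overline{\Gamma c_0(\pm\infty)}$. So the ends of $c$ are dual.
\end{proof}

\section{Mixing of the geodesic flow}

\subsection{Topological transitivity}

\begin{proposition}\label{split}
If $\Gamma$ does not act minimally on $\partial X$, then $X$ is a Euclidean building or a non-trivial product.
\end{proposition}

\begin{proof}
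All chambers are flat, all simplices are good, and $G$ is not transitive on the unit sphere. If no link of positive dimension has a strict pair, $X$ is a building by Theorem~\ref{charney}. Otherwise $G$ has an infinite factor, by Lemma~\ref{good}(b). The infinite factors, together with the orthogonal complement of their sum if it is non-zero, decompose $V$ into at least two summands.

We claim that the summands can be numbered consistently on $X$, so that the lengths of the numbered components of the velocity are constant along every geodesic. As $X$ is simply connected, it suffices to do this near each simplex $\tau$, compatibly with the larger simplices. We use downward induction. If $\tau$ is a wall or $\Sigma$ has a strict pair, then $G_\tau$ is generated by reflections and preserves each summand. We then use the $\tau$-admissible isometries and Lemma~\ref{good}(c).

Otherwise $\Sigma$ has diameter $\pi$, and by induction the numberings form a covering space of $\Sigma$. Choose $(a,\lambda u)$, with $\lambda>0$, such that the components of $(a,-\lambda u)$ have distinct lengths. Transport a numbering along the geodesics from $u$. The companions show that at the end $w$ of a meridian the result is determined by the lengths of the components of $(a,\lambda w)$. So it does not depend on the meridian, and we obtain a section of the covering. All opposite pairs are ends of meridians, so the companions also give the constancy of lengths across $\tau$. This proves the claim.

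Write $V=V'\oplus V''$, where $V'$ is the first summand. If $[p,q]$ has velocity $v'+v''$, put $d'(p,q)=|v'|\,d(p,q)$ and $d''(p,q)=|v''|\,d(p,q)$. Let $M'$ be the set of ends of rays with velocity in $V'$. By the last paragraph of the proof of Lemma~\ref{rays}, all rays ending in $M'$ have velocity in $V'$. So, for $\xi\in M'$, the slope of $b_\xi$ along $[p,q]$ is at least $-|v'|$. By Lemma~\ref{develop}, some $\xi\in M'$ attains this slope at $q$, and hence, by convexity, on all of $[p,q]$. Thus
\[
d'(p,q)=\max_{\xi\in M'}\bigl(b_\xi(p)-b_\xi(q)\bigr).
\]
So $d'$ is a pseudometric, and so is $d''$. Since $d^2=d'^2+d''^2$, the space $X$ embeds isometrically in the product of the two quotients.

For the maximizing $\xi$, the segment $[p,q]$ and the rays to $\xi$ bound a flat, possibly degenerate, half-strip \cite[II.9.3]{BH}. The point $z$ at distance $d'(p,q)$ from $p$ on the ray to $\xi$ has $d''(p,z)=0$ and $d(z,q)=d''(p,q)$. Hence $d'(z,q)=0$, and the embedding is onto.
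\end{proof}

If $\Gamma$ acts minimally, the flow is transitive by Theorems~\ref{duality} and~\ref{ballmann}(b). This proves the first half of Theorem~\ref{main}.

\subsection{Proof of topological mixing}

Throughout this subsection $\Gamma$ acts minimally on $\partial X$.

\begin{lemma}\label{arith}
Let $\beta>0$. There is no continuous $\Gamma$-equivariant family of maps $\Phi_\xi:X\to\R/\beta\Z$, $\xi\in\partial X$, in which $\Phi_\xi$ is the reduction of a Busemann function of $\xi$.
\end{lemma}

\begin{proof}
Suppose that there is one. The function $(\Phi_{c(-\infty)}+\Phi_{c(+\infty)})(c(0))$ on $GX$ is continuous and invariant under $\Gamma$ and the flow. By transitivity it is a constant $K$. Let $c$ be a generic recurrent line with ends $\eta,\xi$, such that $x=c(0)$ is interior to a chamber. Normalize Busemann functions at $x$.

Suppose that $c$ bounds a flat half-plane. Let $\xi(s)$, $0\leq s\leq\pi/2$, be the arc of its boundary at infinity which starts at $\xi$. The paths $s\mapsto\gamma\xi(s)$, $\gamma\in\Gamma$, are equicontinuous in the cone topology. So the real lifts of
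\[
s\mapsto\Phi_{\gamma\xi(s)}(x)=\Phi_{\xi(s)}(x)+b_{\xi(s)}(\gamma^{-1}x)
\]
have uniformly bounded oscillation. Hence $b_{\xi(\pi/2)}-b_\xi$ is bounded on $\Gamma x$. But this function equals $t$ at $c(t)$, and $c(t)$ returns to a bounded neighbourhood of $\Gamma x$ at arbitrarily large times. This is a contradiction.

So $c$ has rank one. Since it is generic, it is a limit of lines $c_j$ with $c_j(0)=x$ and with directions at $x$ different from that of $c$. Let $\eta_j,\xi_j$ be their ends. By Theorem~\ref{ballmann}(d), for large $j$ there is a line from $\eta$ to $\xi_j$ which meets a fixed ball. On it $b_\eta+b_{\xi_j}$ takes its minimum value $-D_j$. We have $D_j>0$, because $\angle_x(\eta,\xi_j)<\pi$. Also $D_j\to0$, because these lines accumulate on lines parallel to $c$. Define $D_j'$ in the same way for $\eta_j,\xi$. Then
\[
2K=(\Phi_\eta+\Phi_\xi+\Phi_{\eta_j}+\Phi_{\xi_j})(x)=2K+D_j+D_j'\pmod\beta ,
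\]
which is impossible for large $j$.
\end{proof}

\begin{proposition}\label{mixing}
If there is a closed geodesic, the flow is topologically mixing.
\end{proposition}

\begin{proof}
Let $\phi\in\Gamma$ translate a line from $\eta$ to $\xi$ by $\omega>0$, and normalize Busemann functions at a point $o$ of this line. Let $\mathcal H\cong\partial X\times\R/\omega\Z$ be the compact space of Busemann functions modulo $\omega$. A minimal subset of $\mathcal H$ projects onto $\partial X$, and its fibres are cosets of one closed subgroup of $\R/\omega\Z$. If this subgroup were finite, we would obtain a family excluded by Lemma~\ref{arith}. So $\Gamma$ acts minimally on $\mathcal H$.

For $p,q\in X$, the quadrilateral inequality \cite{BN} gives
\[
\bigl|d(p,\phi^kq)^2+d(o,\phi^ko)^2-d(p,\phi^ko)^2-d(o,\phi^kq)^2\bigr|\leq2\,d(p,o)\,d(q,o).
\]
Dividing by $2k\omega$, we obtain
\begin{equation}\label{length}
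d(p,\phi^kq)-k\omega\longrightarrow b_\xi(p)+b_\eta(q)\qquad(k\to\infty).
\end{equation}

Let $c_1,c_2\in GX$, let $R,\varepsilon>0$, and let $t_j\to\infty$ be any sequence. After passing to a subsequence, $t_j$ converges modulo $\omega$ to some $t_*$. Put $x=c_1(-R)$ and $y=c_2(R)$. Choose $g_2\in\Gamma$ such that the ray from $y$ to $g_2\eta$ stays $\varepsilon$-close to the reverse of $c_2$ for time $2R$. By minimality of $\mathcal H$, choose $g_1\in\Gamma$ such that the ray from $x$ to $g_1\xi$ stays $\varepsilon$-close to $c_1$ for time $2R$, and such that
\[
b_\xi(g_1^{-1}x)+b_\eta(g_2^{-1}y)\quad\text{is $\varepsilon$-close to $t_*+2R$ modulo $\omega$.}
\]
By (\ref{length}) there are $k_j\to\infty$ such that $\gamma_j=g_1\phi^{k_j}g_2^{-1}$ satisfies $|d(x,\gamma_jy)-t_j-2R|<2\varepsilon$ for large $j$. Moreover $\gamma_jy\to g_1\xi$ and $\gamma_j^{-1}x\to g_2\eta$.

Extend $[x,\gamma_jy]$ to a line $c$ with $c(-R)=x$. For large $j$, on $[-R,R]$, the line $c$ is $2\varepsilon$-close to $c_1$ and $\gamma_j^{-1}(t_j\cdot c)$ is $4\varepsilon$-close to $c_2$. Hence, for non-empty open sets $\mathcal O,\mathcal U$, no sequence $t_j\to\infty$ can satisfy $t_j\cdot\mathcal O\cap\mathcal U=\emptyset$ for all $j$. Negative times are handled by exchanging the two sets.
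\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{rankone}]
The theorem follows from Propositions~\ref{split} and~\ref{mixing}. For the corollary, $\partial X$ is infinite because $n\geq2$. By Theorem~\ref{duality} we may apply Theorem~\ref{ballmann}(c), and then Proposition~\ref{mixing}.
\end{proof}

\section{Examples and Applications}

The Standing Assumptions hold for non-uniform lattices in the automorphism groups of locally finite, geodesically complete CAT(0) complexes of pure dimension with finitely many shapes. They also allow infinitely many shapes and a singular set of infinite measure. For example, take flat rectangular tori of size $1\times2^{-j}$, $j\geq1$, mark on each of them two points at distance $1/2$, and join them in a chain at these points. Almost every geodesic, in the sense of Liouville, stays in one torus forever. The geodesic flow is nevertheless mixing, by part (a) below.

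\begin{application}
Under the Standing Assumptions, the geodesic flow is topologically mixing in each of the following cases.

(a) Some chamber is not flat, or the link of some vertex has diameter greater than $\pi$.

(b) $n=2$ and $X$ is not a Euclidean building.

(c) $X$ has finitely many shapes and is neither a product nor a Euclidean building, and $\Gamma$ is not a torsion group.
\end{application}

\begin{proof}
(a) A line through the interior of a non-flat chamber has rank one. So does a line which passes through a vertex along a strict pair. Apply Corollary~\ref{rankone}.

(b) If (a) does not apply, $X$ is a building by Theorem~\ref{charney}.

(c) By (a) we may assume that all chambers are flat. An element of infinite order then has an axis \cite{Bri}, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
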